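\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf The number of steady motions and of reversal lines
in Euler\,--\,Poincar\'e\,--\,Suslov systems\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.} Left-invariant nonholonomic systems on Lie groups with $p$
degrees of freedom are studied. The largest possible number of nondegenerate
straight lines of steady motions is shown to be $J_p=(2^p-(-1)^p)/3$. When all
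the lines are nondegenerate, their possible numbers are exactly
$1,3,\ldots,J_p$. The largest number of lines exhibiting reversal is
$(J_p+1)/2$ for odd~$p$. For even $p$ it exceeds $J_p/2$ by a quantity of exact
order $2^p/\sqrt p$. All the examples are realized on $SO(p+1)$ with the Suslov
constraint.
\end{quote}

\section{Steady motions of Euler\,--\,Poincar\'e\,--\,Suslov systems}

Let $\mathfrak g$ be the Lie algebra of a Lie group. A scalar product
$\langle\cdot,\cdot\rangle$ on $\mathfrak g$ defines a left-invariant kinetic
energy, and a subspace $\mathfrak d\subset\mathfrak g$ of dimension $p\ge2$
defines left-invariant constraints. The velocity $\omega\in\mathfrak d$ obeys the
Euler\,--\,Poincar\'e\,--\,Suslov (EPS) equations
\begin{equation}\label{eps}
\langle\dot\omega,\zeta\rangle=\langle\omega,[\omega,\zeta]\rangle
\quad\text{for all }\zeta\in\mathfrak d .
\end{equation}
In linear coordinates they read $\dot x=v(x)$, $x\in\R^p$. The components of $v$
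are quadratic forms, and the energy is a positive definite quadratic integral.
Any field with these two properties will be called \emph{conservative}. In
orthonormal coordinates such fields form the vector space $V_p$ defined by the
identity $(x,v(x))=0$.

A zero $x\ne0$ of $v$ spans a \emph{straight line of steady motions} (SLSM). The
Jacobi matrix $v'(x)$ annihilates~$x$. Its other $p-1$ eigenvalues, those of the
flow on the energy ellipsoid, form the \emph{reduced spectrum}. Let $\Delta(x)$
be their product, and let $u(x)$ be the number of them with positive real part.
The line is \emph{nondegenerate} if $\Delta\ne0$, and \emph{hyperbolic} if the
reduced spectrum avoids the imaginary axis.

Replacing $x$ by $\mu x$ multiplies the spectrum by~$\mu$. We call an SLSM a
\emph{reversal line} if on one of its two rays the reduced spectrum lies in the
open left half-plane. The steady motion in this direction is asymptotically
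stable on its energy level, and the opposite motion is repelling. The Suslov top
and the Chaplygin sleigh typically have one such line.

Kozlov~\cite{Koz} described the case $p=2$ completely. For odd $p$ he proved that
an SLSM exists and that, if all SLSMs are nondegenerate, then
\begin{equation}\label{index}
\#\{\text{SLSMs with }\Delta>0\}-\#\{\text{SLSMs with }\Delta<0\}=1 .
\end{equation}
He concluded that their number is odd and at most $2^{p-1}-1$, and suggested that
these conclusions might extend to even~$p$.

This extension can be extracted from work in other areas. The existence of an
SLSM for every $p$ follows from the theorem of Kaplan and Yorke~\cite{KY} on
idempotents and nilpotents of real algebras. Moreover, the form $\sum v_k\,dx_k$
defines a Pfaff equation on $\CC P^{p-1}$. According to
Jouanolou~\cite[p.~87]{Jou}, a generic equation of this kind has
\[
J_p=\frac{2^p-(-1)^p}{3}\qquad(J_1,J_2,\ldots=1,1,3,5,11,21,43,\ldots)
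\]
complex singular points; an example involving roots of unity is given
in~\cite{CJM}. These results do not say how many of the points can be real, or
how many can be stable. The analogous reality question for eigenvectors of
symmetric tensors was solved by Kozhasov~\cite{Kzh}. Stability has been studied
in detail in low dimensions~\cite{LP,NN}. In particular, the Suslov problem with
a rotor, for which $p=3$, typically has three SLSMs and two reversal
lines~\cite{GOU}.

Our aim is to treat both questions for arbitrary~$p$. We show that every odd
number up to $J_p$ occurs as the number of real SLSMs (Theorem~\ref{th2}). For
the largest number $S_p$ of reversal lines of an EPS system we obtain
\begin{align*}
&2S_p-J_p=1 &&\text{for odd }p,\\
1+\binom{p-4}{p/2-2}\le{}&2S_p-J_p\le\sum_{j=0}^{p/2-1}\binom{2j}{j}
&&\text{for even }p\ge4
\end{align*}
(Corollary~\ref{cor1} and Theorem~\ref{th3}). Thus $S_3=2$, $S_4=4$, $S_5=6$,
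$S_7=22$, and $S_p\sim2^p/6$. The exact value for even $p\ge6$ is not determined
here.

\section{The Suslov top as a universal EPS system}

Let $\mathfrak g=so(p+1)$, and let $\mathfrak d$ consist of the matrices
\[
\hat x=\begin{pmatrix}0&x\\-x^{\top}&0\end{pmatrix},\qquad x\in\R^p .
\]
This is the multidimensional Suslov constraint of Fedorov and Kozlov~\cite{FK}.
It is completely nonholonomic, because $y\wedge z\mapsto[\hat y,\hat z]$ maps
$\Lambda^2\R^p$ isomorphically onto the complement $so(p)$ of~$\mathfrak d$. We
admit all left-invariant metrics, whether or not they come from a mass
distribution. The following observation is in the spirit of Tao's embedding of
conservative quadratic systems into the Euler equations of an ideal
fluid~\cite{Tao}.

\begin{proposition}\label{univ}
Every $v\in V_p$ is the right-hand side of the EPS equations on $so(p+1)$ with
the Suslov constraint and a suitable scalar product.
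\end{proposition}

\begin{proof}
The trilinear form $\Phi(x,y,z)=\frac13\big[(v'(x)y,z)-(v'(x)z,y)\big]$ is skew
in $y,z$. Since $v'(x)x=2v(x)$ and $(v'(x)z,x)=-(v(x),z)$, we have
$\Phi(x,x,z)=(v(x),z)$. Put
\[
\langle\hat x,\hat y\rangle=(x,y),\qquad
\langle\hat x,[\hat y,\hat z]\rangle=\Phi(x,y,z),
\]
and take on $so(p)$ a sufficiently large multiple of any scalar product. The
resulting symmetric form is positive definite, and \eqref{eps} becomes
$\dot x=v(x)$.
\end{proof}

It is therefore enough to construct conservative fields. We control their spectra
by multiplying the equations by positive factors of different orders, an idea
familiar from the work of Fisher and Fuller~\cite{FF}. A matrix is called
\emph{Hurwitz} if its spectrum lies in the open left half-plane.

\begin{lemma}\label{scales}
{\rm(a)} A triangular matrix with negative diagonal has a neighborhood in which
$KM$ is Hurwitz for every $M$ and every positive diagonal matrix~$K$.

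{\rm(b)} Let $M$ be invertible. As $\gamma\to0$, the spectrum of
$\left(\begin{smallmatrix}\gamma M_1&\gamma M_2\\M_3&M\end{smallmatrix}\right)$
consists of the numbers $\lambda+o(1)$ and $\gamma(\mu+o(1))$, where $\lambda$
runs over the spectrum of $M$ and $\mu$ over that of the Schur complement
$M_1-M_2M^{-1}M_3$.

{\rm(c)} Suppose that for every $\kappa>0$ the system
$\dot a=\kappa\Theta(a,z)$, $\dot z=F(a,z)$, where $a\in\R$, is conservative with
a diagonal integral. Then every zero of $F$ with $a\ne0$ is a steady motion, and
its reduced spectrum tends to the spectrum of $\partial F/\partial z$ as
$\kappa\to0$.
\end{lemma}

\begin{proof}
(a) A diagonal conjugation makes the triangular matrix strictly diagonally
dominant by rows. This property is open and survives multiplication by~$K$, so
Gershgorin's theorem applies.

(b) Pass to the limit in the characteristic equation, once directly and once
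after replacing its unknown by $\gamma\mu$ and dividing the upper rows
by~$\gamma$.

(c) The integral gives $a\Theta=0$ when $F=0$. At $\kappa=0$ the first row of the
Jacobi matrix vanishes.
\end{proof}

\begin{example}\label{ex4}
The system
\begin{align*}
\dot a&=\kappa(x^2-y^2-4yz-z^2),&\dot x&=12(y^2-2yz-z^2-ax),\\
\dot y&=4(a-x)y+12(a+x)z,&\dot z&=(a-x)y+(a+x)z
\end{align*}
has the integral $a^2/\kappa+x^2/12+y^2/4+z^2$. The points
$(a,x,y,z)=(1,1,\pm1,0)$ and $(1,-1,0,\pm1)$ are steady. The matrix in
Lemma~\ref{scales}(c) has there the characteristic polynomials
\[
\lambda^3+10\lambda^2+48\lambda+384,\qquad
\lambda^3+4\lambda^2+216\lambda+384,
\]
respectively. Both satisfy the Routh\,--\,Hurwitz conditions. For small $\kappa$
there are thus four reversal lines.
\end{example}

\begin{example}\label{ex0}
Let $p\ge4$, $w\in\CC$, $y,z\in\R$ and $r\in\R^{p-4}$. The system
\[
\dot w=(y+iz)w,\quad \dot y=z(z-y)-|w|^2,\quad
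\dot z=y(y-z)+|r|^2,\quad \dot r=-zr
\]
belongs to~$V_p$. Considering the cases $z=0$ and $z\ne0$, we find that its only
SLSM is $w=0$, $r=0$, $y=z$. At $y=z=1$ the reduced spectrum consists of
$1\pm i$, $-2$, and $p-4$ copies of~$-1$. Hence all nonzero steady motions of
this system, and of all nearby conservative systems, are unstable.
\end{example}

\section{Complex steady motions}

Let $v$ have the integral $\sum w_kx_k^2$ with $w_k>0$. A complex line $\CC x$ on
which $v$ vanishes will be called a \emph{steady line}. It is \emph{simple} if
$v'(x)$ has rank $p-1$. The matrix $v'(x)$ annihilates the column $x$ and the row
$(w_kx_k)$, so its adjugate is a multiple of their product. Denote by $D_i$ the
minor of $v'(x)$ obtained by deleting the $i$th row and column. Then
\begin{equation}\label{minors}
D_i=c\,w_ix_i^2,\qquad \Delta=c\sum w_kx_k^2,
\end{equation}
where $c\ne0$ exactly for simple lines. In particular, a real line is simple if
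and only if it is nondegenerate. In the chart $x_i=1$ the equation $v_i=0$
follows from the other equations, whose Jacobian is~$D_i$. Simple lines therefore
persist under conservative perturbations, and so do reversal lines.

Let $U\subset V_p\otimes\CC$ be the set of fields all of whose steady lines are
simple. We call $v\in U$ \emph{regular} if it has no steady line in the
hyperplane $x_p=0$, and the truncated field
$\bar v=(v_1,\ldots,v_{p-1})|_{x_p=0}$ has only simple steady lines. We need
Jouanolou's count in the following form, and include an elementary proof.

\begin{lemma}\label{count}
The set $U$ and the set of regular fields are complements of proper algebraic
subsets. Every field in $U$ has $J_p$ steady lines. No field has more than $J_p$
simple lines, and a field with $J_p$ simple lines belongs to~$U$.
\end{lemma}

\begin{proof}
The substitutions $v\mapsto L^{\top}v(Lx)$, $L\in GL(p,\CC)$, preserve
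$V_p\otimes\CC$ and move any line to the $x_p$-axis. Write $x=(\bar x,x_p)$. For
every linear map $\alpha\colon\CC^p\to\CC^{p-1}$ the field
$\big(x_p\alpha(x),-(\bar x,\alpha(x))\big)$ lies in $V_p\otimes\CC$. Thus the
values and first derivatives of the $p-1$ local equations can be prescribed
arbitrarily at a given point of $\CC P^{p-1}$.

It follows that a given line is steady in codimension $p-1$, and is steady but
not simple in codimension~$p$. Let the line vary over a hyperplane in the first
case and over $\CC P^{p-1}$ in the second. Both times we obtain a proper
algebraic set of fields. Since the map $v\mapsto\bar v$ is surjective, the first
assertion follows. In particular, $U$ is connected, and the number $n_p$ of
steady lines is constant on it.

For a regular field consider the quadrics $v_1=\ldots=v_{p-1}=0$. Their common
points with $x_p\ne0$ are the steady lines of $v$, and the intersection there is
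transversal by~\eqref{minors}. Their common points with $x_p=0$ are the steady
lines of~$\bar v$. At such a point $v_p\ne0$ and
$\sum_{k<p}x_k\,dv_k=-v_p\,dx_p$. A common tangent vector is therefore tangent to
$x_p=0$, and simplicity for $\bar v$ again gives transversality. By the Bezout
theorem $n_p+n_{p-1}=2^{p-1}$. As $n_1=1$, we get $n_p=J_p$.

More than $J_p$ simple lines would persist for a nearby field in~$U$, which is
impossible. Finally, suppose that there are $J_p$ simple lines and one more
steady line. By the first paragraph a small perturbation makes this line simple
too, which is again impossible.
\end{proof}

\begin{theorem}\label{th1}
Every EPS system has at least one SLSM and at most $J_p$ nondegenerate ones. If
all SLSMs are nondegenerate, their number is odd.
\end{theorem}

\begin{proof}
The upper bound is contained in Lemma~\ref{count}. Since $J_p$ is odd and nonreal
lines come in conjugate pairs, a real regular field has an odd number of SLSMs.
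Such fields are dense in $V_p$, so existence follows from compactness of the
sphere. If all SLSMs are nondegenerate, a small perturbation does not change
their number.
\end{proof}

\section{The general case}\label{sec4}

\begin{theorem}\label{th2}
Let $p\ge2$, and let $N$ be odd, $1\le N\le J_p$. There is a nonempty open set of
left-invariant metrics on $SO(p+1)$ for which the system with the Suslov
constraint has exactly $N$ SLSMs, all of them hyperbolic, and exactly $(N+1)/2$
reversal lines.
\end{theorem}

The proof follows the identity $J_{q+2}=J_q+2^q$. We add two variables so that
the old lines survive with the same value of~$u$, while $2^q$ new lines arise
from the roots of a composition of $q$ quadratic polynomials. This can be done if
the old field is close, up to positive factors in its equations, to the chain of
squares
\[
C_q(x)=(0,x_1^2,x_2^2,\ldots,x_{q-1}^2).
\]
The main point is that the new field can again be taken close to a chain.

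We say that a conservative field $f$ on $\R^p$ is \emph{of type $N$} if
\begin{itemize}
\item[(i)] it has a diagonal integral $\sum w_kx_k^2$ with $w_k>0$;
\item[(ii)] it has $J_p$ simple lines, exactly $N$ of which are real, and the
real lines are hyperbolic and meet the hyperplane $x_1=1$;
\item[(iii)] at $(N+1)/2$ of the intersection points $u=0$ and the matrix
$\|\partial f_k/\partial x_j\|_{k,j\ge2}$ is Hurwitz, while $u=1$ at the others.
\end{itemize}
Let $\mathcal A_p(N)$ be the set of quadratic maps $g$ such that $Kg$ is of type
$N$ for some positive diagonal matrix~$K$. This set is invariant under
multiplication of individual components or individual variables by positive
numbers. By Proposition~\ref{univ} and the persistence of hyperbolic lines,
Theorem~\ref{th2} is a consequence of the following statement.

\begin{proposition}\label{chain}
For every $p\ge1$ and every odd $N$ with $1\le N\le J_p$, the chain $C_p$ lies in
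the closure of $\mathcal A_p(N)$.
\end{proposition}

\begin{proof}
For $p=1$ take the zero field. For $p=2$ take
$f=(x_1-\eta x_2)(-\eta x_2,\,x_1)$ with $\eta\to+0$. It has the integral
$x_1^2+\eta x_2^2$. At the steady point $(1,1/\eta)$ the reduced eigenvalue is
$-1-\eta$, and $\partial f_2/\partial x_2=-\eta$.

Let $p=q+2$. Write $N=N'+2j$ with $N'$ odd, $1\le N'\le J_q$ and
$0\le j\le2^{q-1}$. The coordinates on $\R^p$ will be $(a,b,x)$, in this order,
with $x\in\R^q$.

\medskip\noindent\emph{Step 1. The model equations.}
Choose real $c_1,\ldots,c_q$ as follows. Put $Z_q=\{-1\}$ and
$Z_{k-1}=\{t\in\CC: t^2-c_k\in Z_k\}$. Take $c_q,\ldots,c_2$ successively so
large that $Z_k+c_k$ consists of positive numbers. Then $Z_1$ consists of
$2^{q-1}$ real numbers. Take $c_1$ so that $j$ elements of $Z_1+c_1$ are positive
and the others are negative. The set $Z_0$ has $2^q$ elements, of which $2j$ are
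real.

For a quadratic map $g$ and a linear form $l$ on $\R^q$ put
\[
X=g(x)+b^2e_1-a^2c-ax,\qquad \ell=a+l(x),
\]
where $c=(c_1,\ldots,c_q)$ and $e_1=(1,0,\ldots,0)$. When $g=C_q$ and $l=x_q$, the
equations
\begin{equation}\label{new}
a=1,\qquad X=0,\qquad \ell=0
\end{equation}
take the form
\begin{equation}\label{rec}
x_k=x_{k-1}^2-c_k\quad(1\le k\le q),\qquad x_0=b,\qquad x_q=-1 .
\end{equation}
The recursion expresses $x_q$ as a polynomial $T(b)$ of degree~$2^q$. The roots
of $T+1$ form the set $Z_0$, so they are simple. Hence $T'<0$ at $j$ real roots
and $T'>0$ at the other~$j$. The matrix $M=\partial X/\partial x$ is triangular
with diagonal entries $-1$, and
\begin{equation}\label{schur}
-l\big(M^{-1}\partial X/\partial b\big)=T'(b).
\end{equation}

For $(g,l)$ close to $(C_q,x_q)$ the system \eqref{new} still has $2^q$
nonsingular solutions near those of~\eqref{rec}, and $2j$ of them are real. At
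the real ones Lemma~\ref{scales}(a) applies to~$M$, and the left-hand side of
\eqref{schur} keeps its sign. By the induction hypothesis we can choose such a
pair with $g\in\mathcal A_q(N')$, and with $l$ nonzero on each of the $J_q$
steady lines of~$g$.

\medskip\noindent\emph{Step 2. The conservative field.}
Let $f=Kg$ be of type $N'$, with the integral $\sum w_kx_k^2$. Put $h_k=w_kK_k$,
so that $\sum h_kx_kg_k=0$. Then
\[
\sum h_kx_kX_k=h_1x_1b^2-aP,\qquad P=\sum h_kx_k(x_k+c_ka).
\]
For positive $\gamma,\eps,\kappa$ consider the system
\begin{equation}\label{big}
\begin{gathered}
\dot a=\kappa\Theta_a,\qquad \dot b=\gamma\Theta_b,\qquad \dot x=KX,\\
\Theta_a=-b\ell+\eps P,\qquad \Theta_b=a\ell-\eps h_1x_1b .
\end{gathered}
\end{equation}
It has the integral $a^2/\kappa+b^2/\gamma+\eps\sum w_kx_k^2$, and its steady
lines do not depend on $\gamma$ or~$\kappa$. Let $B$ be the Jacobi matrix of
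$(\gamma\Theta_b,KX)$ with respect to $(b,x)$. We take first $\gamma$, then
$\eps$, then $\kappa$ sufficiently small.

\medskip\noindent\emph{Step 3. The new lines.}
In the chart $a=1$ the steady lines are given by $\Theta_b=0$, $X=0$. At $\eps=0$
this is~\eqref{new}. For small $\eps$ we obtain $2^q$ simple lines, $2j$ of which
are real. Apply Lemma~\ref{scales}(b) at $\eps=0$. The block $KM$ is Hurwitz, and
the Schur complement is the left-hand side of~\eqref{schur}. Thus for small
$\gamma$ the matrix $B$ is Hurwitz at $j$ of the real points. At the other $j$ it
has one positive eigenvalue and $q$ eigenvalues with negative real parts. We fix
such a~$\gamma$; these properties persist for small~$\eps$.

\medskip\noindent\emph{Step 4. The old lines.}
Let $\xi$ span a steady line of~$f$, normalized by $\xi_i=1$; for a real line take
$i=1$. In the chart $x_i=1$ we have to solve
\[
\Theta_a=\Theta_b=0,\qquad X_k=0\quad(k\ne i).
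\]
At $\eps=0$ there is the solution $(0,0,\xi)$, with Jacobian
\begin{equation}\label{jac}
l(\xi)^2\det\|\partial g_k/\partial x_m(\xi)\|_{k,m\ne i}\ne0 .
\end{equation}
It continues analytically in $\eps$ to a simple line of~\eqref{big}, which is
real exactly when the original line is real. We have now found $2^q+J_q=J_p$
distinct simple lines, $N$ of them real. By Lemma~\ref{count} there are no
others.

Let $\xi$ be real. The first two equations give
\[
b=\eps P/\ell=O(\eps),\qquad a=\eps^2h_1P/\ell^2=O(\eps^2).
\]
Since $P\to\sum h_k\xi_k^2>0$, we have $a>0$. The remaining equations give
$x=\xi+O(\eps^2)$. Consequently,
\[
B=\begin{pmatrix}-\gamma h_1\eps&0\\2bKe_1&f'(\xi)\end{pmatrix}+O(\eps^2).
\]
Let $\chi_0$ be the monic polynomial whose roots form the reduced spectrum of $f$
at~$\xi$. The characteristic polynomial of $B$ is
$\lambda(\lambda+\gamma h_1\eps)\chi_0(\lambda)+O(\eps^2)$. Here $\chi_0(0)\ne0$,
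and a factorization into coprime monic factors depends smoothly on the
coefficients. Therefore this polynomial equals
\[
(\lambda^2+\alpha_1\lambda+\alpha_0)\chi_\eps(\lambda),\qquad
\alpha_1=\gamma h_1\eps+O(\eps^2)>0,\qquad \chi_\eps\to\chi_0 .
\]

To find the sign of $\alpha_0$, apply \eqref{minors} to the field~\eqref{big}. The
minor $\det B$, which corresponds to the variable~$a$, has the same sign as the
minor corresponding to~$x_1$. The latter has the sign of~\eqref{jac}. By
\eqref{minors} for~$f$, this is the sign of the product of the roots of~$\chi_0$.
Hence $\alpha_0>0$, and the two additional eigenvalues have negative real parts.

Thus $B$ has no eigenvalues on the imaginary axis, and it has as many in the
right half-plane as $f'(\xi)$ has. As $a>0$, the same holds at the point of the
line with $a=1$. Lemma~\ref{scales}(c) now shows that \eqref{big} is of type $N$
for small~$\kappa$: the number of points with $u=0$ is $(N'+1)/2+j=(N+1)/2$.

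\medskip\noindent\emph{Step 5. Return to the chain.}
We have shown that $(\kappa\Theta_a,\Theta_b,X)\in\mathcal A_p(N)$. The pair
$(g,l)$ can be arbitrarily close to $(C_q,x_q)$, and after it is chosen, $\eps$
and $\kappa$ can be arbitrarily small. So the closure of $\mathcal A_p(N)$
contains the map with components
\[
0,\qquad a^2+ax_q,\qquad x_{k-1}^2-c_ka^2-ax_k\quad(1\le k\le q),
\]
where $x_0=b$. Replace $a$ by $ta$ and $x_q$ by $t^2x_q$, and divide the second
component by~$t^2$. As $t\to+0$, the result tends to
$(0,a^2,b^2,x_1^2,\ldots,x_{q-1}^2)=C_p$.
\end{proof}

\begin{corollary}\label{cor1}
Let $p$ be odd. Among the EPS systems with exactly $N$ SLSMs, all nondegenerate,
the largest number of reversal lines is $(N+1)/2$. Among all EPS systems it is
$S_p=(J_p+1)/2=(2^p+4)/6$.
\end{corollary}

Indeed, for odd $p$ a reversal line has $\Delta>0$, so the first upper bound
follows from~\eqref{index}. An arbitrary field can be made regular by a small
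perturbation, which destroys no reversal lines. This gives the second upper
bound. Both are attained by Theorem~\ref{th2}.

\section{An even number of degrees of freedom}

For even $p$ the indices of opposite steady motions cancel, and the
Poincar\'e\,--\,Hopf theorem imposes no restriction. Example~\ref{ex4} shows that
the formula of Corollary~\ref{cor1} fails for $p=4$. In fact it fails for every
even $p\ge4$, but only in a lower-order term.

\begin{theorem}\label{th3}
If $p=2r+2$ with $r\ge1$, then
\[
1+\binom{2r-2}{r-1}\le2S_p-J_p\le\sum_{j=0}^{r}\binom{2j}{j}.
\]
\end{theorem}

By Stirling's formula both bounds have order $2^p/\sqrt p$. For the upper bound
we use the Euler\,--\,Jacobi formula, in the manner of Petrovskii, Oleinik and
Khovanskii (see~\cite{Kho}). It becomes applicable because the divergence of a
quadratic field is linear, so that all the attracting rays lie in one half-space.

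For a finite set of lines, let $\rho_d$ be the rank of the map which evaluates
forms of degree $d$ at spanning vectors of these lines ($\rho_{-1}=0$). Put
\[
m_r=\sum_{j=1}^r\sum_{i<j}\binom{2j}{i}
=\frac12\sum_{j=0}^r\Big[4^j-\binom{2j}{j}\Big].
\]

\begin{lemma}\label{rank}
For a dense set of regular fields in $V_{2r+2}$ the steady lines satisfy
$\rho_{r-1}\ge m_r$.
\end{lemma}

\begin{proof}
The condition $\rho_{r-1}<m_r$ defines an analytic subset of the connected
manifold~$U$. If this subset is proper, it contains no nonempty open set of real
fields. So one example in $U$ suffices. For $r=0$ there is nothing to prove. For
$r\ge1$ we argue by induction, using \eqref{big} with $q=2r$.

On the $2^q$ solutions of \eqref{rec} every polynomial reduces to a combination
of the $2^q$ square-free monomials in $x_0,\ldots,x_{q-1}$. These monomials are
therefore linearly independent there. Hence the lines given by \eqref{new} have
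$\rho_{r-1}\ge\sum_{i<r}\binom{2r}{i}$ for all $(g,l)$ near $(C_q,x_q)$.

By the induction hypothesis, after a small perturbation of $g$ which preserves
the identity $\sum h_kx_kg_k=0$, the lines spanned by the vectors $(0,0,\xi)$
have $\rho_{r-2}\ge m_{r-1}$. The form $\ell$ vanishes on all lines of the first
family and on none of the second. Considering forms divisible by~$\ell$, we see
that $\rho_{r-1}$ for the union is at least the sum of the two ranks, and so at
least~$m_r$. This inequality persists for small $\eps>0$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $v\in V_p$ have $S>0$ reversal lines. The linear form $\operatorname{div}v$ is
negative on their attracting rays. After a rotation these rays lie in $x_p>0$.
After a small perturbation we may also assume that $v$ is as in
Lemma~\ref{rank}. Let $Z$ be the set of the $J_p$ complex steady points with
$x_p=1$, and let $Z_+\subset Z$ consist of the $S$ points on the rays just
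mentioned.

We use the global residue theorem~\cite[Ch.~5]{GH}: if $n$ hypersurfaces in
$\CC P^n$ have finitely many common points, then the residues at these points of
a meromorphic $n$-form with poles only on the hypersurfaces add up to zero. Apply
it to
\[
\frac{\varphi\,dx_1\wedge\ldots\wedge dx_{p-1}}{v_1\cdots v_{p-1}},\qquad
\deg\varphi\le p-3 .
\]
In a chart at infinity the numerator of this form is divisible by~$x_p$. By the
proof of Lemma~\ref{count} the quadrics meet transversally everywhere, so the
residues at infinity vanish. Therefore
\begin{equation}\label{EJ}
\sum_{z\in Z}\frac{\varphi(z)}{D_p(z)}=0 .
\end{equation}

Suppose that $m_r>J_p-S$. Then some polynomial $\psi$ of degree at most $r-1$
vanishes on $Z\setminus Z_+$ but not on all of~$Z_+$. Both sets are invariant
under conjugation, so $\psi$ can be taken real. By \eqref{minors}, $D_p<0$
on~$Z_+$. This contradicts \eqref{EJ} with $\varphi=\psi^2$. Hence
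$S\le J_p-m_r$. Since $J_p=\sum_{j=0}^r4^j$, this is the required bound.
\end{proof}

\begin{proof}[Proof of the lower bound]
For $r=1$ use Example~\ref{ex4}. Let $q=2r\ge4$. Take $g\in\mathcal A_q(J_q)$
close to~$C_q$, with $f$, $K$, $w_k$, $h_k$ as in Section~\ref{sec4}. By
Lemma~\ref{count} we may assume that $x_q\ne0$ on its steady lines. Write $s=x_1$
and $y=(x_2,\ldots,x_q)$, and put
\begin{gather*}
\sigma=a+x_2+\ldots+x_{q-1},\\
L_1=18a+21b-18s+\delta\sigma-x_q/2,\qquad L_2=b-x_q/12,\\
E=ax_q-\nu sL_2,\qquad F=aL_1+bL_2,\\
Y_2=g_2+ab-a^2-\beta bx_2,\qquad Y_k=g_k-a^2-\beta bx_k\quad(3\le k\le q).
\end{gather*}
We first study the system
\begin{equation}\label{even}
\dot b=\gamma E,\qquad \dot s=\gamma F,\qquad
\dot x_k=K_kY_k\quad(2\le k\le q),
\end{equation}
in which $a$ is a parameter. Call an equilibrium with $a\ne0$ \emph{good} if the
real parts of its eigenvalues are all negative or all positive. The quantities
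$\delta\ne0$, $\beta>0$, $\|g-C_q\|$, $\nu>0$, $\gamma>0$ are taken small in this
order. By Lemma~\ref{scales}(b), we have to examine two matrices. One is
$\|K_k\,\partial Y_k/\partial y\|$. The other is
$R=\partial(E,F)/\partial(b,s)$, computed after eliminating $y$ from $Y=0$.

\medskip\noindent\emph{Step 1. The new equilibria.}
Put $a=1$, $g=C_q$, $\nu=0$. Then $x_q=0$ at an equilibrium. At $\beta=0$ the
other equations become
\begin{gather*}
x_2,\ldots,x_{q-1}=\pm1,\qquad b=1-s^2,\qquad Q(s)+\delta\sigma=0,\\
Q(s)=(s+4)(s+2)(s-1)(s-5).
\end{gather*}
For each choice of signs there are four nonsingular real solutions. The integer
$\sigma$ is odd, and at the root near $1$ we have
$b=-\delta\sigma/30+O(\delta^2)$. Thus $b\ne0$ at all $2^q$ solutions. They
persist for small $\beta>0$, and $\partial Y/\partial y$ is then triangular with
diagonal entries~$-\beta b$.

On $Y=0$ we have
\[
\beta b\,dx_2=2s\,ds+db-\beta x_2\,db,\qquad
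\beta b\,dx_k=2x_{k-1}\,dx_{k-1}-\beta x_k\,db\quad(k\ge3).
\]
Reading these relations forwards, we get
\[
dx_q=\tau\big(db+2s\,ds+O(\beta)\big),\qquad d\sigma=O(\beta\tau),\qquad
\tau=(\beta b)^{1-q}\prod_{k=2}^{q-1}2x_k .
\]
Reading them backwards, we get $d\sigma\equiv O(\beta)\,db$ modulo~$dx_q$. At the
equilibria
\[
dE=dx_q,\qquad
dF=(2b+21)\,db-18\,ds+\delta\,d\sigma-\Big(\frac12+\frac b{12}\Big)dx_q .
\]
It follows that
\[
\det R=\tau\big(Q'(s)+O(\beta)\big),\qquad
\tr R=\tau\big(\Psi(s)+O(\beta)\big),
\]
where $\Psi(s)=(s-1)(s-2)(s+3)/6$. Near the roots $-4,-2,1,5$ the signs of $Q'$
are $-,+,-,+$. For $s\ne1$ the signs of $(1-s^2)\Psi(s)$ there are $+,-,+,-$. So
$b\Psi Q'<0$ at all the solutions.

If $\tau Q'>0$, then $\det R>0$ and $b\tr R<0$. The real parts of both
eigenvalues of $R$ then have the sign of~$-b$, as do those of the other matrix.
By Lemma~\ref{scales}(a), applied to $\sgn(b)\,\partial Y/\partial y$, this
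remains true for $g$ near~$C_q$, any~$K$ and small~$\nu$. Such equilibria are
good.

Since $q$ is even, $\sgn\tau=\sgn(b\,x_2\cdots x_{q-1})$. Near each of the roots
$-4,-2,5$ the inequality $\tau Q'>0$ therefore holds for exactly half of the
choices of signs. Near the root $1$ it reads
$\delta\sigma x_2\cdots x_{q-1}>0$. With $n=q-2$ we have
\[
\sum_{x_k=\pm1}x_2\cdots x_{q-1}\sgn\sigma
=2\sum_{i\le n/2}(-1)^i\binom ni=(-1)^{n/2}\binom n{n/2}.
\]
Choosing $\sgn\delta=(-1)^{n/2}$, we obtain $2^{q-1}+\frac12\binom{2r-2}{r-1}$
good equilibria.

\medskip\noindent\emph{Step 2. The old equilibria.}
Let $\xi$, with $\xi_1=1$, be one of the $(J_q+1)/2$ steady points of $f$ with
$u=0$. By condition~(iii), the matrix $\|K_k\,\partial Y_k/\partial y\|$ is
Hurwitz near $(0,0,\xi)$. There the equations $Y=0$ define a smooth function
$y(a,b,s)$, homogeneous of degree one. Since $\xi_q\ne0$, the equations
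\[
s=1,\qquad ax_q=\nu L_2,\qquad bx_q=-\nu L_1
\]
have a solution with $b=O(\nu)$ and $a=-\nu/12+O(\nu^2)\ne0$. At this solution
$E=F=0$.

We have $E=(a+\nu s/12)x_q-\nu sb$. Euler's identity gives
$\partial L_i/\partial s=L_i+O(\nu)$, so that
$\partial F/\partial s=F+O(\nu^2)$. Hence
\[
R=\begin{pmatrix}-\nu+O(\nu^2)&\nu\xi_q/12+O(\nu^2)\\
-\xi_q/12+O(\nu)&O(\nu^2)\end{pmatrix}.
\]
This matrix is Hurwitz for small $\nu>0$. We obtain $(J_q+1)/2$ further good
equilibria. For small $\nu$ all the equilibria found lie on distinct lines, and
their total number is $\frac12\big(J_p+1+\binom{2r-2}{r-1}\big)$.

\medskip\noindent\emph{Step 3. Conservation of energy.}
The cubic form $\sum_{k\ge2}h_kx_kY_k$ vanishes at $a=b=s=0$. Write it as
$aW_0+bW_1+sW_2$ with quadratic forms~$W_i$. Replace the first two equations of
\eqref{even} by
\begin{gather*}
\dot a=-\kappa(bx_q+\nu sL_1+\eps W_0),\\
\dot b=\gamma(E-\eps W_1),\qquad \dot s=\gamma(F-\eps W_2/\nu).
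\end{gather*}
The resulting system on $\R^p$ has the integral
\[
\frac{a^2}{\kappa}+\frac{b^2+\nu s^2}{\gamma}+\eps\sum_{k\ge2}w_kx_k^2 .
\]
Good equilibria persist for small $\eps>0$. By Lemma~\ref{scales}(c), for small
$\kappa>0$ each of them spans a reversal line. It remains to apply
Proposition~\ref{univ}.
\end{proof}

\begin{corollary}
We have $S_4=4$, and $S_p=\big(\frac16+O(p^{-1/2})\big)2^p$ as $p\to\infty$.
\end{corollary}

The first assertion follows from Example~\ref{ex4} and the upper bound with
$r=1$. The second follows from Theorem~\ref{th3} and Corollary~\ref{cor1}. The
first case left open is $12\le S_6\le15$.

Finally, consider the opposite extreme. If $p\le3$ and all SLSMs are hyperbolic,
then a reversal line exists: for $p=2$ any SLSM will do, and for $p=3$ any SLSM
with $\Delta>0$, which \eqref{index} provides. By Example~\ref{ex0}, for every
$p\ge4$ there is an open set of EPS systems with no reversal line.

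\end{document}
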